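\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The Ruh--Vilms property for the second fundamental form]
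{The Ruh--Vilms property for the second fundamental form in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brander, Inoguchi and Kobayashi proved that a surface in $\SSS^3$ with Gauss curvature $K<1$ has constant curvature exactly when its normal Gauss map is harmonic for the second fundamental form. We extend this to nondegenerate hypersurfaces of any dimension and signature, using a natural metric conformal to the second fundamental form. We also determine all ambient spaces, and all Gauss maps defined by isometric translation of the normal, for which the statement is true: the space must have constant curvature and the translation must be given by Killing fields. Among parallelized Riemannian manifolds this leaves, locally, only Euclidean space, $\SSS^3$ and $\SSS^7$. We show that the conformal factor can be omitted in several cases, including all hypersurfaces of dimension at most four in spheres and all closed ones with Lorentzian second fundamental form.
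\end{abstract}

\maketitle

\section*{Introduction}

A classical way to study a curvature condition on a hypersurface is to turn it into an equation for the Gauss map. Ruh and Vilms \cite{RV} showed that constant mean curvature in Euclidean space amounts to harmonicity of the Gauss map for the first fundamental form. For surfaces in flat $3$-spaces there is a companion result, relating constant Gauss curvature to harmonicity for the second fundamental form; see \textit{e.g.} \cite{Milnor}. Its version for the $3$-sphere reads as follows.

\begin{theorem}[{\cite[Theorem 3.1]{BIK}}]\label{thm:BIK}
Let $f:M\to\SSS^3=SU(2)$ be a connected surface with unit normal $n$ and Gauss curvature $K<1$. Then $K$ is constant precisely when $\nu=f^{-1}n$ is harmonic for the Lorentzian conformal class of the second fundamental form.
\end{theorem}

This theorem underlies the loop group construction in \cite{BIK}. It has since been proved for $K>1$ by Folha and Pe\~nafiel \cite{FP}, for the Lagrangian Gauss map of surfaces with $K>-1$ in $\HHH^3$ by Inoguchi and Kobayashi \cite{IK}, and for surfaces with immersive Gauss map in anti-de Sitter $3$-space by Bravo-Gadea \cite{BG1,BG2}. Each of these results concerns surfaces in one particular space form.

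For the first fundamental form much more is known. The Ruh--Vilms theorem holds in Lie groups with bi-invariant metric \cite{EFFR}, in symmetric spaces \cite{RR}, for the octonionic Gauss map of $\SSS^7$ \cite{BFLR}, and in parallelized manifolds with parallel skew torsion \cite{Lee}.

We therefore ask for the exact range of validity of Theorem \ref{thm:BIK}. All the Gauss maps just mentioned have the form $\nu=\omega(n)$, where $\omega$ is a $1$-form that maps each tangent space of the ambient manifold isometrically into one fixed vector space. We call such an $\omega$ a \emph{Gauss form}, and we answer the question for all Gauss forms on all semi-Riemannian manifolds. No homogeneity is assumed.

\subsection{Outline of this article}
Sections 1--2 contain the background on Gauss forms and hypersurfaces. Let $M$ have dimension $m\geq2$, second fundamental form $\II$, and nowhere vanishing Gauss--Kronecker curvature $K_e$. For $m\ge3$ harmonicity is not conformally invariant, so a metric in the conformal class of $\II$ has to be chosen. We use the \emph{second metric}
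\begin{equation}\label{eq:second}
\II^*=\II\quad(m=2),\qquad \II^*=|K_e|^{1/(m-2)}\,\II\quad(m\geq3).
\end{equation}
The main result, Theorem \ref{thm:main}, is that the following are equivalent:
\begin{enumerate}
\item for every such hypersurface, $\nu$ is harmonic for $\II^*$ if and only if $K_e$ is constant;
\item for a single number $K_0\neq0$, all hypersurfaces with $K_e=K_0$ have harmonic Gauss map;
\item the ambient space has constant curvature, and the components of $\omega$ are dual to Killing fields.
\end{enumerate}
In the positive definite case, the forms in (3) are listed in Proposition \ref{prop:list}. On a sphere they are parametrized by a convex body of $4$-forms.

In Section \ref{sec:II} we ask whether $\II^*$ can be replaced by $\II$ in (1). This is a harder question, because the tension field for $\II$ can vanish at a point where $\dd K_e\neq0$. Theorem \ref{thm:II} gives a positive answer in a number of cases, among them $m\le4$, closed hypersurfaces with Lorentzian $\II$, and a Hermitian generalization of the normal Gauss map to all odd-dimensional spheres. We do not settle this second question completely; see Remark \ref{rem:open}.

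\subsection{Examples}
For $\SSS^3$ the convex body is an interval. Its end points are the normal Gauss maps $f^{-1}n$ and $nf^{-1}$, and its midpoint is the Lagrangian Gauss map $f\wedge n$. For the sphere $\SSS^7$ of unit octonions, the formula $\nu=f^{-1}n$ again defines a Gauss map with property (1). There are no other curved examples given by an orthonormal frame of a Riemannian manifold. Thus Theorem \ref{thm:BIK} fails in $SU(3)$ with its bi-invariant metric, although the Ruh--Vilms theorem holds there. In a non-round Berger sphere, in $\mathrm{Nil}_3$ or in $\mathrm{Sol}_3$ it fails for every Gauss form and every nonzero value of $K_e$.

\subsection{Comparison with other methods}
The proof in \cite{BIK} uses asymptotic coordinates and an $SU(2)\times SU(2)$ frame. We replace these by one tensorial formula, but keep the observation of \cite{BIK} that for surfaces the resulting linear system degenerates at only one value of the curvature.

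For $m\geq3$ the implication $(3)\Rightarrow(1)$ is short once the metric \eqref{eq:second} is chosen. In a space form its Laplacian is a multiple of the linearized operator $L_{m-1}$ of Reilly and Rosenberg \cite{Reilly,Rosenberg}, and our formula \eqref{eq:tensionstar} is a form of their variation formula applied to Killing fields. The use of Killing fields in Ruh--Vilms theorems follows \cite{EFFR,RR,BFLR}. Adding a $4$-form to a quadratic form on bivectors is Thorpe's device \cite{Thorpe}, and Lemma \ref{lem:cousin} is a version of the first cousin principle of calibrated geometry \cite{HL}. The principal new points are the classification $(2)\Rightarrow(3)$ and the results of Section \ref{sec:II}.

\section{Preliminaries}

\subsection{Gauss forms}
All data are smooth. Let $N$ be a connected semi-Riemannian manifold of dimension $m+1\geq3$, not negative definite, with Levi-Civita connection $\bar\nabla$ and curvature tensor $\bar R$. Constant curvature $c$ means $\bar R(U,V)T=c(\ip VT U-\ip UT V)$. Let $\V$ be a finite-dimensional real vector space with a nondegenerate scalar product.

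\begin{definition}
A \emph{Gauss form} on $N$ is a $\V$-valued $1$-form $\omega$ such that $\ip{\omega U}{\omega V}=\ip UV$ for all tangent vectors $U,V$. It is \emph{Killing} if its components are dual to Killing fields, and it is a \emph{parallelism} if $\dim\V=\dim N$.
\end{definition}

Put
$$
P(U,V)=(\bar\nabla_U\omega)V,\qquad Q(U,V,T)=(\bar\nabla_UP)(V,T),\qquad v=\tr P .
$$
Differentiating the defining identity twice gives
\begin{gather}
\ip{P(U,V)}{\omega T}+\ip{\omega V}{P(U,T)}=0,\label{eq:iso1}\\
\ip{Q(U,U,V)}{\omega T}+\ip{\omega V}{Q(U,U,T)}=-2\ip{P(U,V)}{P(U,T)},\label{eq:iso2}
\end{gather}
and the Ricci identity is
\begin{equation}\label{eq:ricci}
Q(U,V,T)-Q(V,U,T)=-\omega(\bar R(U,V)T).
\end{equation}
The form $\omega$ is Killing exactly when $P$ is skew. Then $Q$ is skew in its last two arguments, and \eqref{eq:ricci} with $T=U$ gives
\begin{equation}\label{eq:killing}
Q(U,U,V)=\omega(\bar R(U,V)U).
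\end{equation}
If moreover $N$ has constant curvature $c$, then for $U\perp V$ we obtain
\begin{equation}\label{eq:spaceform}
\begin{gathered}
Q(U,U,V)=-c\ip UU\,\omega V,\\
\ip{P(U,V)}{P(U,V)}=c\ip UU\ip VV.
\end{gathered}
\end{equation}

\subsection{Killing Gauss forms on space forms}
A $4$-form $\Phi$ on $\E^{m+2}$ can be viewed as the trace-free symmetric bilinear form $(x\wedge y,\,x'\wedge y')\mapsto\Phi(x,y,x',y')$ on $\Lambda^2\E^{m+2}$. Let $\mathcal C$ be the set of $\Phi$ for which $\ip\cdot\cdot+\Phi$ is positive semidefinite. It is compact and convex, and has $0$ as an interior point. For $\Phi\in\mathcal C$ there is a linear map $\ell$ from $\Lambda^2\E^{m+2}$ onto a Euclidean space, unique up to isometry, with
\begin{equation}\label{eq:ell}
\ip{\ell(x\wedge y)}{\ell(x'\wedge y')}=\ip{x\wedge y}{x'\wedge y'}+\Phi(x,y,x',y').
\end{equation}
For orthonormal $e_1,\dots,e_4$ we have
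\begin{equation}\label{eq:comass}
0\le|\ell(e_1\wedge e_2-e_3\wedge e_4)|^2=2-2\Phi(e_1,e_2,e_3,e_4).
\end{equation}

\begin{proposition}\label{prop:list}
Let $N$ be a connected open subset of $\HHH^{m+1}$, $\E^{m+1}$ or $\SSS^{m+1}$. Up to isometries of $\V$, the Killing Gauss forms whose values span a positive definite space $\V$ are as follows.
\begin{enumerate}
\item On $\HHH^{m+1}$ there are none, and on $\E^{m+1}$ there is only $\omega=\dd x$.
\item On $\SSS^{m+1}$ they are the forms $\omega_x(U)=\ell(x\wedge U)$, one for each $\Phi\in\mathcal C$.
\end{enumerate}
Parallelisms occur in {\rm(2)} only for $m=2$ and $m=6$. Up to isometries of the sphere and of $\V$, they are given by the quaternion or octonion product $\omega_x(U)=x^{-1}U$.
\end{proposition}

\begin{proof}
By \eqref{eq:spaceform} we have $c\ge0$, and $P=0$ if $c=0$. This proves (1).

Killing fields on a connected open subset of the sphere are given by skew matrices. So a Killing form is $\omega_x(U)=\ell(x\wedge U)$ for some linear map $\ell$. It is a Gauss form exactly when the quadratic form $|\ell(\cdot)|^2-|\cdot|^2$ vanishes on decomposable bivectors. The quadratic forms with this property are the linear combinations of the Pl\"ucker relations, that is, the $4$-forms. This proves (2).

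For $a\in\V$ define the skew matrix $C_a$ by $\ip{C_ax}{y}=\ip{a}{\ell(x\wedge y)}$. If $\omega$ is a parallelism, then $C_ax=\omega_x^{-1}a$, and hence $C_a^2=-|a|^2$. Thus $\E^{m+2}$ is an orthogonal Clifford module for $\V\cong\E^{m+1}$. By the classification of these modules \cite[Chapter I]{LM}, we have $m+2\in\{4,8\}$ and, up to isometries, $C_ax=xa$ with $a$ an imaginary quaternion or octonion.
\end{proof}

\begin{example}\label{ex:forms}
The \emph{Lagrangian} form is $\omega_x(U)=x\wedge U$, with $\Phi=0$. The same formula defines a Killing Gauss form on $\HHH^{m+1}$, with $\V$ indefinite.

On $\SSS^{2k-1}\subset\C^k$ put $\Omega(x,y)=\ip{ix}{y}$. The \emph{Hermitian} form is given by
$$
\ell(x\wedge y)=(\Omega(x,y),\,x\wedge_\C y)\in\R\oplus\Lambda^2_\C\C^k,\qquad \Phi=\tfrac12\Omega\wedge\Omega .
$$
For $k=2$ it is a parallelism, so it generalizes the Maurer--Cartan form of $\SSS^3$.

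On $\SSS^3$ and $\SSS^7$ the \emph{left} and \emph{right normal} forms are given by
$$
\ell_L(x\wedge y)=\operatorname{Im}(\bar xy),\qquad \ell_R(x\wedge y)=\operatorname{Im}(y\bar x).
$$
\end{example}

\section{Hypersurface theory}

\subsection{The second metric}
By a \emph{hypersurface} we mean an immersion $f:M\to N$ of a connected $m$-manifold, with a normal field $n$ satisfying $\ip nn=1$, such that the shape operator $S=-\bar\nabla n$ is invertible. Timelike normals are covered by reversing the signs of the scalar products of $N$ and $\V$. We write $\nabla$, $\grad$ and $\dv$ for the operators of the first fundamental form, and set
\begin{gather*}
h=\II=\ip{S\,\cdot}{\cdot},\qquad K_e=\det S,\\
\phi=\log|K_e|,\qquad Y=\grad\phi,\qquad Z=S^{-1}Y .
\end{gather*}
For a surface in $\SSS^3$ we have $K_e=K-1$.

The \emph{Gauss map} $\nu=\omega(n)$ takes values in the unit quadric of $\V$. It is harmonic for a given metric on $M$ exactly when its Laplacian is proportional to $\nu$.

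Let $(h^{ij})$ be the inverse of $(h_{ij})$. Contracting the Codazzi equation
$$
(\nabla_XS)X'-(\nabla_{X'}S)X=-\bar R(X,X')n,
$$
and using $X\phi=h^{ij}\nabla_Xh_{ij}$, we get
$$
h^{ij}(\nabla_iS)\partial_j=Y+\rho,\qquad\text{where}\quad
\ip\rho X=h^{ij}\ip{\bar R(X,\partial_i)n}{\partial_j}.
$$
Hence the Laplacian of $\II$ is
\begin{equation}\label{eq:lap}
\Delta u=e^{-\phi/2}\nabla_i(e^{\phi/2}h^{ij}\partial_ju)
=h^{ij}\nabla_i\nabla_ju-\dd u(\tfrac12Z+S^{-1}\rho).
\end{equation}
For $m\ge3$, the Laplacian $\Delta^*$ of the second metric \eqref{eq:second} satisfies
\begin{equation}\label{eq:lapstar}
e^{\phi/(m-2)}\Delta^*u=\Delta u+\tfrac12\dd u(Z).
\end{equation}
If $N$ has constant curvature, then $\rho=0$, and the right hand side of \eqref{eq:lapstar} is just $h^{ij}\nabla_i\nabla_ju$. This is the reason for the exponent in \eqref{eq:second}.

\subsection{Local existence}
The $2$-jet of a hypersurface at a point is described by a triple $(p,n,h)$, with $h$ a symmetric bilinear form on $n^\perp\subset T_pN$.

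\begin{lemma}\label{lem:exist}
Let $(p,n,h)$ be a $2$-jet with Gauss--Kronecker curvature $K_0$, where $h$ has signature $(m,0)$ or $(m-1,1)$. Then it is a limit of $2$-jets of hypersurfaces with $K_e\equiv K_0$.
\end{lemma}

\begin{proof}
In normal coordinates at $p$, consider graphs of functions $u$ over $n^\perp$. The condition $K_e=K_0$ is a smooth equation $\mathcal F(x,u,Du,D^2u)=K_0$, where $\mathcal F(0,0,0,\cdot)$ is a constant multiple of the determinant. The function $u_0=\frac12h(x,x)$ solves it at $x=0$, and there the linearization has principal part $K_0h^{ij}\partial_i\partial_j$.

If $h$ is definite, put $u(x)=\varepsilon^2u_\varepsilon(x/\varepsilon)$. The equation becomes
$$
\mathcal F(\varepsilon y,\varepsilon^2u_\varepsilon,\varepsilon Du_\varepsilon,D^2u_\varepsilon)=K_0 ,
$$
which $u_0$ solves for $\varepsilon=0$. The Dirichlet problem for $h^{ij}\partial_i\partial_j$ on the unit ball is uniquely solvable in $C^{2,\alpha}$. So the implicit function theorem gives solutions $u_\varepsilon\to u_0$ in $C^{2,\alpha}$. They are smooth in the interior by elliptic regularity.

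Otherwise, choose linear coordinates in which $h=\operatorname{diag}(1,\dots,1,-1)$. Near the given jet the equation can be solved for $\partial_m^2u$ and is strictly hyperbolic. The Cauchy problem with the data of $u_0$ on $x^m=0$ has a smooth local solution \cite[Chapter 16, \S3]{Taylor}, and this solution has the given $2$-jet.
\end{proof}

For given $p$ and $n$, the two signatures in the lemma produce the two signs of $K_0$.

\section{The Ruh--Vilms property}

\subsection{The Laplacian of the Gauss map}
Let $\omega$ be any Gauss form. Differentiating $\nu=\omega(n)$ gives
\begin{equation}\label{eq:dnu}
\dd\nu(X)=P(X,n)-\omega(SX).
\end{equation}
Since $\bar\nabla_XX'=\nabla_XX'+h(X,X')n$, a second differentiation gives
\begin{align*}
(\nabla\dd\nu)(X,X')={}&Q(X,X',n)+h(X,X')P(n,n)-P(X',SX)-P(X,SX')\\
&-\omega((\nabla_XS)X')-h(X,SX')\,\nu .
\end{align*}
We contract with $h^{ij}$ and use $h^{ij}P(\partial_i,S\partial_j)=v-P(n,n)$. In \eqref{eq:lap} the two terms $\omega(\rho)$ cancel, and we arrive at
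\begin{equation}\label{eq:general}
\begin{split}
\Delta\nu={}&-\tfrac12\bigl(\omega Y+P(Z,n)\bigr)-(\tr S)\,\nu\\
&+\bigl[(m+2)P(n,n)-2v\bigr]+h^{ij}Q(\partial_i,\partial_j,n)-P(S^{-1}\rho,n).
\end{split}
\end{equation}

\subsection{Space forms}\label{sec:suff}
Suppose that $N$ has constant curvature $c$ and that $\omega$ is Killing. By \eqref{eq:spaceform}, the second line of \eqref{eq:general} equals $-c(\tr S^{-1})\nu$. So the tension field of $\nu$ for $\II$ is
\begin{equation}\label{eq:tension}
\tau=-\tfrac12\bigl(\omega Y+P(Z,n)\bigr).
\end{equation}
It vanishes when $K_e$ is constant. For $m\geq3$, equations \eqref{eq:lapstar} and \eqref{eq:dnu} show that the tension field for $\II^*$ is
\begin{equation}\label{eq:tensionstar}
\tau^*=-|K_e|^{-1/(m-2)}\,\omega(\grad\log|K_e|),
\end{equation}
which vanishes identically if and only if $K_e$ is constant.

To examine \eqref{eq:tension}, define an endomorphism $J$ of $TM$ by
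$$
\ip{JX}{X'}=-\ip{P(X,n)}{\omega X'} .
$$
It is skew, by \eqref{eq:iso1} and the skewness of $P$. Suppose that $\tau=0$. Taking scalar products with $\omega X$ and with $P(X,n)$, and using \eqref{eq:spaceform}, we find
\begin{equation}\label{eq:key}
Y=SZ=JZ,\qquad JY=-cZ .
\end{equation}
Now let $m=2$. Then $J^2=-\det J$ and $\det(S-J)=\det S+\det J$. On the open set where $Z\neq0$, \eqref{eq:key} gives $\det J=c$ and $\det(S-J)=0$. So $K_e=-c$ on this set, and therefore $Z=0$ on it. The set is thus empty, and $K_e$ is constant.

\subsection{The classification}
We now show that there are no other cases.

\begin{theorem}\label{thm:main}
Let $\omega$ be a Gauss form on a connected semi-Riemannian manifold $N$ of dimension $m+1\geq3$ which is not negative definite. The following are equivalent.
\begin{enumerate}
\item For every hypersurface of $N$, the Gauss map is harmonic for the second metric if and only if $K_e$ is constant.
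\item There is a number $K_0\neq0$ such that the Gauss map of every hypersurface with $K_e\equiv K_0$ is harmonic for $\II$.
\item $N$ has constant curvature and $\omega$ is Killing.
\end{enumerate}
\end{theorem}

\begin{proof}
We proved $(3)\Rightarrow(1)$ in Section \ref{sec:suff}. Also $(1)\Rightarrow(2)$, since $\II$ and $\II^*$ are homothetic when $K_e$ is constant. Assume (2).

\smallskip
\emph{Step 1: two pointwise identities.} We claim that for every spacelike unit vector $n$,
\begin{gather}
(m+2)P(n,n)=2v-2\ip v{\omega n}\,\omega n,\label{eq:a}\\
Q(U,U,n)\ \text{is proportional to }\omega n\ \text{ for all }U\perp n.\label{eq:b}
\end{gather}
Fix $p$ and $n$. Regard the component orthogonal to $\omega n$ of the second line of \eqref{eq:general} as a function $\Psi$ of the symmetric matrix $q=(h^{ij})$. Its three terms $\Psi_0,\Psi_1,\Psi_2$ are homogeneous polynomials of degrees $0,1,2$. As $P(U,n)\perp\omega n$ by \eqref{eq:iso1}, the claims \eqref{eq:a} and \eqref{eq:b} say that $\Psi_0=0$ and $\Psi_1=0$.

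By (2), Lemma \ref{lem:exist} and continuity, $\Psi$ vanishes on a nonempty open subset of a smooth real hypersurface $\det q=\kappa$, with $\kappa\neq0$. The polynomial $\det q-\kappa$ is irreducible, so it divides every component of $\Psi$. For $m\ge3$ this forces $\Psi=0$. For $m=2$ it forces $\Psi_1=0$, and it remains to prove \eqref{eq:a}.

For $m=2$, let $r$ be the part of $\overline{\Ric}(n)$ orthogonal to $n$. Then $\bar R(X,X')n=\ip r{X'}X-\ip rX X'$ for $X,X'\perp n$, and so
$$
\rho=(S^{-1}-\tr S^{-1})r=-Sr/K_0 .
$$
Let $B$ be the trace-free Ricci operator of $N$ divided by $K_0$. The equation $\Psi_0+\Psi_2=0$ becomes
\begin{equation}\label{eq:quartic}
4P(n,n)-2v+2\ip v{\omega n}\,\omega n+P(Bn,n)=\ip{Bn}nP(n,n).
\end{equation}
If $B=0$ at $p$, this is \eqref{eq:a}. Suppose that $B\ne0$. Homogenizing \eqref{eq:quartic} shows that the irreducible polynomial $\ip UU$ divides $\ip{BU}UP(U,U)$. Hence $P(U,U)=\frac13\ip UUv$, and $\ip v{\omega n}=0$ by \eqref{eq:iso1}. Now \eqref{eq:quartic} reads $P^a(BU,U)=\frac23\ip UUv$, where $P^a$ is the skew part of $P$. Taking the trace gives $v=0$. So both sides of \eqref{eq:a} vanish, and the claim is proved.

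Both \eqref{eq:a} and \eqref{eq:b} can be written as polynomial identities; in \eqref{eq:b}, replace $U$ by $\ip nnU-\ip Unn$. They therefore hold for all unit vectors of the complexified tangent space. We may thus use orthonormal bases with all signs positive.

\smallskip
\emph{Step 2: $\omega$ is Killing if $m\geq3$.} Let $\top$ and $\perp$ denote the components in $\omega(T_pN)$ and in its orthogonal complement. Summing \eqref{eq:a} over an orthonormal basis gives $mv=2v^\top$. Hence $v^\perp=0$ and $(m-2)v=0$. For $m\ge3$ we get $v=0$, and \eqref{eq:a} says that $P$ is skew.

\smallskip
\emph{Step 3: $\omega$ is Killing if $m=2$.} Write $v=2\omega(w)$ with $w$ a vector field, and put $w_U=\ip wU$. The polarization of \eqref{eq:a} is
\begin{equation}\label{eq:sym}
\begin{gathered}
P(U,V)+P(V,U)=\omega(E(U,V)),\\
E(U,V)=2\ip UVw-w_UV-w_VU .
\end{gathered}
\end{equation}
We must show that $w=0$. Suppose that $w\neq0$ at $p$. We will twice use the following fact: a symmetric bilinear form in dimension three that vanishes on all orthonormal pairs is a multiple of the metric, and so is zero if its rank is at most two.

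By \eqref{eq:sym}, $P^\perp$ is skew, so $P(U,V)^\perp=\Lambda(U\times V)$ for a linear map $\Lambda$. Differentiating \eqref{eq:sym} gives
$$
Q(T,U,V)^\perp+Q(T,V,U)^\perp=P(T,E(U,V))^\perp .
$$
By \eqref{eq:ricci}, $Q^\perp$ is symmetric in its first two arguments. For an orthonormal basis $U,V,T=U\times V$, condition \eqref{eq:b} therefore yields
\begin{align*}
0=Q(U,U,V)^\perp&=P(U,E(U,V))^\perp-\tfrac12P(V,E(U,U))^\perp\\
&=-w_U\Lambda T-w_T\Lambda U .
\end{align*}
Each component of the last expression is a symmetric form in $U,T$ of rank at most two. So it vanishes identically, and $\Lambda=0$ at $p$.

By \eqref{eq:iso1} and \eqref{eq:sym}, the expression $\ip{P(U,V)}{\omega T}-\ip UVw_T+w_V\ip UT$ is alternating in its three arguments. Hence for some scalar $t$, and for all $U,V$ at $p$,
$$
P(U,V)=\omega\bigl(\ip UVw-w_VU+t\,U\times V\bigr).
$$
For an orthonormal basis, \eqref{eq:b} and \eqref{eq:iso2} now give
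$$
0=\ip{P(U,V)}{P(U,T)}=\ip{-w_VU+tT}{-w_TU-tV}=w_Vw_T .
$$
Thus $w\otimes w=0$, a contradiction.

\smallskip
\emph{Step 4: the curvature.} By \eqref{eq:killing} and \eqref{eq:b}, $\bar R(U,V)U$ is proportional to $V$ for all orthonormal $U,V$. So $V\mapsto\bar R(U,V)U$ is a scalar operator on $U^\perp$, and all nondegenerate planes containing $U$ have the same sectional curvature. As $U$ is arbitrary, the sectional curvature depends only on the point. It is constant by Schur's lemma.
\end{proof}

Together with Proposition \ref{prop:list}, this gives the following.

\begin{corollary}\label{cor:frames}
Let $N$ be a connected Riemannian manifold of dimension at least three with a global orthonormal frame, and let $\nu$ be the coefficient vector of $n$ in this frame. Then statement {\rm(1)} of Theorem \ref{thm:main} holds if and only if, locally and up to scale and a constant orthogonal change of frame, $N$ is Euclidean space with $\nu=n$, or $\SSS^3$ or $\SSS^7$ with $\nu=f^{-1}n$.
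\end{corollary}

\begin{remark}
The Maurer--Cartan forms of $SU(2)$ and $SL(2,\R)$ are Killing. So the case $m=2$ of $(3)\Rightarrow(1)$ contains Theorem \ref{thm:BIK} and the corresponding characterizations in \cite{FP,BG1,BG2}, with no assumption on the sign of $K_e$ or the rank of $\nu$. For the Lagrangian Gauss map, \eqref{eq:tension} and \eqref{eq:tensionstar} are tangent to the Grassmannian. Harmonicity into the Grassmannian, as in \cite{BIK,IK}, is then the same as harmonicity in our sense.
\end{remark}

\section{Omitting the conformal factor}\label{sec:II}

In this section $N$ is $\E^{m+1}$, $\HHH^{m+1}$ or $\SSS^{m+1}$, and $\omega$ is Killing. For the sphere we assume that $\V$ is positive definite. Constancy of $K_e$ implies that $\nu$ is harmonic for $\II$, and we study the converse. So assume that $\tau=0$, and put $\mathcal U=\{Z\neq0\}$.

\subsection{Algebraic restrictions}\label{sec:alg}
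From \eqref{eq:key} we have
\begin{equation}\label{eq:null}
h(Z,Z)=\ip YZ=0,\qquad |Y|^2=c|Z|^2 .
\end{equation}
Thus $\mathcal U$ is empty if $c\le0$ or if $h$ is definite.

From now on let $N=\SSS^{m+1}$, with $\ell$ and $\Phi$ as in Proposition \ref{prop:list}. Then $P(U,V)=\ell(U\wedge V)$, so that
\begin{equation}\label{eq:sphere}
\ell(Z\wedge n+f\wedge Y)=0,\qquad \ip{JX}{X'}=\Phi(f,n,X,X').
\end{equation}
On $\mathcal U$ the vectors $f,n,Z/|Z|,Y/|Z|$ are orthonormal, and
\begin{equation}\label{eq:calibrated}
\Phi(f,n,Z/|Z|,Y/|Z|)=1 .
\end{equation}
Differentiating the formula for $J$ gives
\begin{equation}\label{eq:dJ}
\ip{(\nabla_TJ)X}{X'}=\Phi(T,n,X,X')-\Phi(f,ST,X,X').
\end{equation}

\begin{lemma}\label{lem:cousin}
If $J^2X=-X$, then $\Phi(f,X,JX,\cdot)$ and $\Phi(n,X,JX,\cdot)$ vanish on $TM$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell}, the vector $\ell(X\wedge n+f\wedge JX)$ has squared length $|X|^2-|JX|^2=0$. Take its scalar products with $\ell(X\wedge X')$ and $\ell(JX\wedge X')$, for $X'\in TM$.
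\end{proof}

\subsection{Lorentzian second fundamental form}
This is the signature of Theorem \ref{thm:BIK}. Here $Z$ cannot be small without being zero.

\begin{proposition}\label{prop:gap}
Let $m\geq3$, let $\II$ be Lorentzian, and let $\nu$ be harmonic for $\II$. Then
$$
|\nabla S|\,|Z|\geq4(m-2)\quad\text{on }\mathcal U .
$$
In particular, if $K_e$ has a critical point, then it is constant.
\end{proposition}

\begin{proof}
We work on $\mathcal U$ and put $W=\nabla_ZZ$. Let $\nabla'=S^{-1}\circ\nabla\circ S$ be the Levi-Civita connection of the third fundamental form, and put
$$
A=\nabla Z,\qquad A'=\nabla'Z=S^{-1}\nabla Y=A+S^{-1}\nabla_ZS .
$$
The last equality is the Codazzi equation. As $\nabla Y$ and $\nabla_ZS$ are symmetric, $A$ and $A'$ are self-adjoint for $h$.

Differentiating $\ip YZ=0$ gives $\nabla_ZY=-SW$. By \eqref{eq:dJ} and Lemma \ref{lem:cousin}, $(\nabla_ZJ)Z=(\nabla_ZJ)Y=0$. So differentiating \eqref{eq:key} along $Z$ gives $\nabla_ZY=JW$ and $J\nabla_ZY=-W$. Altogether,
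\begin{equation}\label{eq:W}
AZ=W,\qquad A'Z=-W,\qquad SW=-JW,\qquad J^2W=-W .
\end{equation}
In particular $h(W,W)=0$. Next, differentiate $(S-J)Z=0$ along $W$ and take the scalar product with $W$. Since $(S+J)W=0$, we get
\begin{equation}\label{eq:cubic}
\begin{split}
h((A'-A)W,W)&=\ip{(\nabla_WS)Z}W\\
&=\ip{(\nabla_WJ)Z}W=\Phi(f,JW,Z,W)=0,
\end{split}
\end{equation}
where the last step is Lemma \ref{lem:cousin} for $W$.

Every torsion-free connection $D$ satisfies
$$
\dv^D(D_ZZ)=Z(\dv^DZ)+\tr\bigl((DZ)^2\bigr)+\Ric^D(Z,Z).
$$
We apply this to $\nabla$ and $\nabla'$. By \eqref{eq:dJ}, $J$ is divergence free, so $\dv Z=-\dv(J\grad\phi)=0$. The Codazzi equation gives $\dv'X=\dv X+X\phi$, so also $\dv'Z=0$. The curvature of $\nabla$ is
$$
R(X,X')T=\ip{X'}TX-\ip XTX'+h(X',T)SX-h(X,T)SX',
$$
and that of $\nabla'$ is $S^{-1}R(X,X')S$. With \eqref{eq:null}, this gives
$$
\Ric(Z,Z)=(m-1)|Z|^2-|Y|^2,\qquad \Ric'(Z,Z)=(m-1)|Y|^2-|Z|^2,
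$$
and both are equal to $(m-2)|Z|^2$. Adding the two identities, we obtain
\begin{equation}\label{eq:ray}
-W\phi=\tr A^2+\tr A'^2+2(m-2)|Z|^2 .
\end{equation}

We claim that $\tr A^2+\tr A'^2\geq0$. At a point where $W=0$, both operators annihilate the null vector $Z$, and so map $TM$ into its $h$-orthogonal space $Z^{\perp_h}$. The operators induced on the definite space $Z^{\perp_h}/\R Z$ are self-adjoint. So all eigenvalues of $A$ and $A'$ are real, and the claim follows.

At a point where $W\neq0$, the null vectors $Z$ and $W$ are independent, because $SZ=JZ$ and $SW=-JW$. Since $h$ is Lorentzian, $h(Z,W)\neq0$, and $h$ is definite on the $h$-orthogonal complement of $Z$ and $W$. Let $A_0$ and $A_0'$ be the compressions of $A$ and $A'$ to this complement. Self-adjointness and \eqref{eq:W} show that $AX$ and $A'X$ have no $W$-component when $X=W$ or $X$ lies in the complement. Therefore
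$$
\tr A^2=2\frac{h(AW,W)}{h(Z,W)}+\tr A_0^2,\qquad
\tr A'^2=-2\frac{h(A'W,W)}{h(Z,W)}+\tr A_0'^2 .
$$
The fractions cancel by \eqref{eq:cubic}, and the remaining traces are nonnegative. This proves the claim.

Finally, $(\nabla_ZS)Z=S(A'-A)Z=-2SW$. Hence \eqref{eq:ray} gives
$$
\ip{(\nabla_ZS)Z}Z=-2W\phi\geq4(m-2)|Z|^2,
$$
which implies the stated inequality. It follows that $\mathcal U$ is closed as well as open.
\end{proof}

\subsection{The Hermitian Gauss map}
For the Hermitian form of Example \ref{ex:forms}, condition \eqref{eq:calibrated} can hold at a point. Nevertheless no additional hypothesis is needed.

\begin{proposition}\label{prop:herm}
If the Hermitian Gauss map of a hypersurface of $\SSS^{2k-1}$ is harmonic for $\II$, then $K_e$ is constant.
\end{proposition}

\begin{proof}
By Section \ref{sec:suff} we may assume $k\geq3$. Suppose that $\mathcal U\neq\emptyset$. We will show that $|K_e|=1$ on a nonempty open subset of $\mathcal U$, which is absurd. We shrink $\mathcal U$ freely.

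Put $s=\ip{if}n$. We cannot have $n=\pm if$ on an open set, since $S$ would then be skew. So we may assume $|s|<1$. The tangent fields
$$
\xi=if-sn,\qquad \eta=in+sf
$$
are orthogonal, with squared length $1-s^2$, and $\Omega(\xi,\eta)=-s(1-s^2)$. Their orthogonal complement $F$ in $TM$ is the complex orthogonal complement of $f$ and $n$. The first equation in \eqref{eq:sphere} says that
$$
Z\wedge_\C n+f\wedge_\C Y=0,\qquad \Omega(Z,n)+\Omega(f,Y)=0 .
$$
Wedging with $f$ and with $n$ shows that $Z=a\xi+b\eta$ and $Y=a'\xi+b'\eta$ with real coefficients. The two equations then read $i(a+b')+s(b-a')=0$ and $a'=b$. Thus
$$
Z=a\xi+b\eta,\qquad Y=SZ=b\xi-a\eta .
$$
For $X\in F$ we have $\ip{SX}Z=\ip XY=0$. So $SX=S_0X+\vartheta(X)Y$, with $S_0$ a symmetric endomorphism of $F$ and $\vartheta$ a linear form. Expanding the determinant in a basis adapted to $Z,Y,F$ gives $K_e=-\det S_0$.

Consider the $1$-forms
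$$
\alpha=\ip{if}{\dd f},\quad\beta=\ip{in}{\dd f},\quad\beta'=\ip{if}{\dd n},\quad\gamma=\ip{in}{\dd n}.
$$
They are dual to $\xi,\eta,-S\xi,-S\eta$. Hence
$$
\dd\phi=b\alpha-a\beta=-a\beta'-b\gamma,\qquad \dd s=\beta'-\beta .
$$
In particular $\dd s|_F$ is a multiple of $\vartheta$. For $X,X'\in F$ we compute
\begin{gather*}
\dd\alpha(X,X')=2\Omega(X,X'),\qquad \dd\gamma(X,X')=2\Omega(S_0X,S_0X'),\\
\dd\alpha(X,Z)=0,\qquad \dd\beta(X,Z)=-\Omega(SX,Z)-\Omega(X,Y)=-\vartheta(X)\Omega(Y,Z).
\end{gather*}
As $\Omega$ is nondegenerate on $F$, either of the equations $\dd\gamma=\pm\dd\alpha$ on $F$ implies $|\det S_0|=1$. Let $\Sigma$ be a level set of $\phi$, so that $T\Sigma=\R Z\oplus F$. After shrinking $\mathcal U$ there are three cases.

\smallskip
\emph{Case 1: $b\neq0$.} Put $t=a/b$. On $\Sigma$ we have $\alpha=t\beta$ and $\gamma=-t\beta'$, so $\alpha+\gamma=-t\,\dd s$. Evaluate $\dd\alpha=\dd t\wedge\beta+t\,\dd\beta$ on $(X,Z)$. Since $\beta(Z)\neq0$, we find that $\dd t|_F$ is a multiple of $\vartheta$. Therefore $\dd\alpha+\dd\gamma=-\dd t\wedge\dd s=0$ on $F$.

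\smallskip
\emph{Case 2: $b\equiv0$ and $s\neq0$.} Now $S\xi=-\eta$, and $\beta=0$ on $\Sigma$. Since $\Omega(Y,Z)\neq0$, the equation $\dd\beta(X,Z)=0$ gives $\vartheta=0$. By symmetry of $S$, the vector $S\eta+\xi$ is then a multiple of $\eta$. So $\gamma=\alpha$ on $\Sigma$, and $\dd\gamma=\dd\alpha$ on $F$.

\smallskip
\emph{Case 3: $b\equiv s\equiv0$.} The cone over $\Sigma$ has normal plane spanned by $n$ and $in$, so it is a complex hypersurface of $\C^k$. We use a classical computation of Pl\"ucker type. Parametrize the cone locally as $\zeta\psi(z)$, with $\zeta\in\C$ and $\psi$ holomorphic in $z\in\C^d$, where $d=k-2$. Let $\chi$ be the holomorphic covector $\det(\psi,\partial_1\psi,\dots,\partial_d\psi,\,\cdot\,)$. Up to factors of modulus one, $f=\psi/|\psi|$ and $n=\bar\chi/|\chi|$.

In terms of $\dd z$, the metric on $F$ is the Fubini--Study metric $\partial_j\bar\partial_l\log|\psi|^2$, whose determinant is $|\chi|^2/|\psi|^{2d+2}$. The form $h|_F$ is the real part of a unit multiple of $\chi(\partial_j\partial_l\psi)\,\dd z^j\dd z^l/(|\chi||\psi|)$. Hence
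$$
|\det S_0|=\bigl|\det\bigl(\chi(\partial_j\partial_l\psi)\bigr)\bigr|^2\,\bigl(|\psi|/|\chi|\bigr)^{2k}.
$$
The left side is a nonzero constant on $\Sigma$, and the determinant on the right is holomorphic. So $\partial\bar\partial\log|\psi|^2=\partial\bar\partial\log|\chi|^2$. This means that the maps $[f]$ and $[n]$ into $\C P^{k-1}$ induce the same metric. As $Y$ is proportional to $in$, these metrics take the values $|X|^2$ and $|S_0X|^2$ on $X\in F$. Thus $S_0$ is orthogonal, and again $|K_e|=1$.
\end{proof}

\subsection{Low dimensions and the $7$-sphere}
We now add the remaining cases and collect the results of this section.

\begin{theorem}\label{thm:II}
Let $\omega$ be a Killing Gauss form on $N=\E^{m+1}$, $\HHH^{m+1}$ or $\SSS^{m+1}$, with $\V$ positive definite in the last case. Under any one of the following conditions, the Gauss map $\nu$ of a hypersurface is harmonic for $\II$ if and only if $K_e$ is constant:
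\begin{enumerate}
\item $N$ is not the sphere, or $\II$ is definite;
\item $\II$ is Lorentzian and $K_e$ has a critical point, as it does when $M$ is closed;
\item $\nu$ is the Lagrangian or the Hermitian Gauss map;
\item $m\leq4$;
\item $N=\SSS^7$, and $\nu=f^{-1}n$ has rank six on a dense set.
\end{enumerate}
Moreover, an arbitrary hypersurface of $\SSS^7$ has constant $K_e$ if and only if both $f^{-1}n$ and $nf^{-1}$ are harmonic for $\II$.
\end{theorem}

\begin{proof}
We must show that harmonicity forces $\mathcal U=\emptyset$. For $m=2$ this was done in Section \ref{sec:suff}. Cases (1)--(3) follow from \eqref{eq:null}, \eqref{eq:calibrated} and Propositions \ref{prop:gap} and \ref{prop:herm}. For the rest, suppose that $\mathcal U\neq\emptyset$. Note that $f(\mathcal U)$ cannot lie in a hyperplane through the origin, since $S$ is invertible.

(4) If $m=3$, then $\Phi=\lambda e^{1234}$ in a suitable orthonormal basis of $\E^5$, and $|\lambda|\le1$ by \eqref{eq:comass}. Now \eqref{eq:calibrated} puts $f(\mathcal U)$ in the span of $e_1,\dots,e_4$, which is impossible.

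If $m=4$, the normal form of the $2$-form $*\Phi$ gives
$$
\Phi=\lambda_1e^{3456}+\lambda_2e^{1256}+\lambda_3e^{1234},\qquad \lambda_1\ge|\lambda_2|,|\lambda_3| .
$$
The maximum of $\Phi$ on orthonormal $4$-frames is the maximum of $*\Phi$ on orthonormal pairs, namely $\lambda_1$. So $\lambda_1=1$ by \eqref{eq:comass} and \eqref{eq:calibrated}, and $\ell(e_3\wedge e_4-e_5\wedge e_6)=0$. The scalar product with $\ell(e_1\wedge e_2)$ gives $\lambda_2=\lambda_3=:\lambda$. Replacing $e_1$ by $-e_1$ if necessary, we have $0\le\lambda\le1$ and
$$
\Phi=\lambda\cdot\tfrac12\Omega\wedge\Omega+(1-\lambda)e^{3456},\qquad\Omega=e^{12}+e^{34}+e^{56}.
$$
If $\lambda=1$, Proposition \ref{prop:herm} applies. If $\lambda<1$, then \eqref{eq:comass} for $\frac12\Omega\wedge\Omega$ shows that $e^{3456}$ equals $1$ on the frame in \eqref{eq:calibrated}. So $f(\mathcal U)$ lies in the span of $e_3,\dots,e_6$, which is impossible.

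(5) For a parallelism, \eqref{eq:dnu} reads $\dd\nu=-\omega\circ(S+J)$. Where this is injective, so is the adjoint $S-J$ of $S+J$, and \eqref{eq:key} gives $Z=0$.

For the last statement, observe that
$$
(\ell_L+\ell_R)(x\wedge y)=2\bigl((\operatorname{Re}x)\,y-(\operatorname{Re}y)\,x\bigr).
$$
If both maps are harmonic, then $\ell_L+\ell_R$ annihilates $Z\wedge n+f\wedge Y$. Since $f,n,Z,Y$ are independent on $\mathcal U$, we get $\operatorname{Re}f=0$ there, which is impossible.
\end{proof}

\begin{example}
Split the octonions orthogonally as $\E^2\oplus\E^6$, and fix $0<r<\pi/2$. For $(x,y)\in\SSS^1\times\SSS^5$ put $f=x\cos r+y\sin r$ and $n=-x\sin r+y\cos r$. Then
$$
\II=\sin r\cos r\,(|\dd x|^2-|\dd y|^2),\qquad K_e=-\cot^4r,\qquad f^{-1}n=\bar xy .
$$
So $f$ is a closed hypersurface of $\SSS^7$ with Lorentzian second fundamental form, and its normal Gauss map is a Lorentz harmonic map $\SSS^1\times\SSS^5\to\SSS^6$.
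\end{example}

\begin{remark}\label{rem:open}
For $m\geq5$ and indefinite $\II$, we have neither a proof nor a counterexample outside the cases of Theorem \ref{thm:II}. In particular, we do not know whether $\II$-harmonicity of the single map $f^{-1}n$ always forces $K_e$ to be constant in $\SSS^7$. For the second metric this implication holds without exception, by Theorem \ref{thm:main}.
\end{remark}

\end{document}
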